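\documentclass[10pt,a4paper,notitlepage,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\VB}{V_{\mathrm{B}}}
\newcommand{\op}[1]{\left(#1\right)^{\wedge}}

\begin{document}
\title{Noncritical quadrature squeezing\\ beyond the limit set by polarization diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of the squeezing due to spontaneous polarization symmetry breaking is present in an output beam of fixed polarization, without linearizing the quantum dynamics. For type--II optical parametric oscillators and four--wave mixing cavities holding $N$ photons, we show that the best predetermined local oscillator sees a variance proportional to $N^{-2/3}$, and we find the coefficient. We then break this limit by measuring the bright beam. Locking its phase leaves a variance of order $N^{-1}$ in the dark beam, and in the four--wave mixing cavity a local oscillator shaped by the measurement record reaches $N^{-4/3}$. These exponents are the same at every stable operating point.
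\end{abstract}

\maketitle

\noindent Nonlinear cavities that spontaneously break a continuous symmetry have been predicted to emit perfectly squeezed light at any distance from their bifurcations \cite{PRL08,IEEE09,Combs}. Garcia--Ferrer \textit{et al.} \cite{OL10} extended this \textit{noncritical} squeezing to spontaneous polarization symmetry breaking (SPSB): a bright mode is emitted with an arbitrary polarization angle $\theta$, and in the linear approximation one quadrature of the orthogonal, dark mode is noiseless at zero frequency. However, $\theta$ diffuses \cite{Reid89}, so the prediction refers to a local oscillator (LO) that follows an unknown random rotation. For a fixed LO the best result known to us is that of Navarrete--Benlloch \textit{et al.} \cite{PRA10,Review}, whose linearized theory with a flat detection window gives a minimum noise of order $N^{-1/2}$, $N$ being the intracavity photon number. Beyond linearization the evidence has been numerical \cite{PRA10}. Exact steady states of symmetric Kerr cavities have since been found \cite{Roberts23,Chen26}, but they do not provide the output spectra. The usual benchmark for critical squeezing is the $N^{-2/3}$ limit of the degenerate optical parametric oscillator (OPO) with comparable pump and signal damping rates \cite{Plimak94,Chaturvedi02}. In this letter we prove, for the full quantum dynamics, that SPSB attains $N^{-2/3}$ noncritically, that no predetermined LO does better while the orientation remains well defined, and that a measurement of the bright beam lowers the noise to $N^{-1}$ and even to $N^{-4/3}$.

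We set $\hbar=1$ and take the signal damping rate as unity. The cavity holds the signal modes $\hat a_x,\hat a_y$ and possibly pump modes. Each is damped at a rate $\gamma_j>0$ into a vacuum input, with $d\hat A_jd\hat A_k^\dagger=\delta_{jk}dt$ and $d\hat A_j^{\rm out}=\sqrt{2\gamma_j}\hat a_jdt-d\hat A_j$ \cite{QSDE}. The quadratures are $\hat X=\hat a+\hat a^\dagger$ and $\hat Y=i(\hat a^\dagger-\hat a)$, and likewise for the fields. We ask three things of the cavity. First, $\hat H=N\!:\!h(\e\hat a^\dagger,\e\hat a)\!:$ with $\e=N^{-1/2}$, where $h(\bar z,z)$ is a fixed real polynomial, at most quadratic in $z$ and at most quadratic in $\bar z$, invariant under rotations and reflections of $(z_x,z_y)$. Second, the classical equations $\dot z_j=-i\partial h/\partial\bar z_j-\gamma_jz_j$ have a steady solution with $(z_x,z_y)=(1,0)$, and all its stability eigenvalues have negative real part except for a simple Goldstone zero. Third, the emission saturates, in the sense that the fourth moments of $\e\hat a_j$ stay bounded.

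The cavity starts in the coherent state of that solution. Thus, as in \cite{PRA10}, the orientation is known at $t=0$ and is free afterwards. We call the $x$ and $y$ outputs the bright and dark \textit{beams}; unlike the bright and dark modes, they do not rotate. Two numbers of the linear theory will be needed. By reflection symmetry the dark mode decouples, and its stability matrix has trace $-2$ and a null vector along $X$. Hence
\begin{equation}
d\hat X_{\rm D}=2\mu\hat Y_{\rm D}dt+\sqrt2\,d\hat X_{\rm D}^{\rm in},\qquad
d\hat Y_{\rm D}=-2\hat Y_{\rm D}dt+\sqrt2\,d\hat Y_{\rm D}^{\rm in},\label{dark}
\end{equation}
which defines $\mu$ and the diffusion constant $D=(1+\mu^2)/2N$ of $\theta$. The second number, $\VB$, is the zero--frequency noise of the output $Y$ quadrature of the bright mode. It is positive by the uncertainty principle, since the conjugate noise is finite.

We begin with the frequency--degenerate type--II OPO, pump depletion included. After a fixed change of polarization basis its Hamiltonian is
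\begin{equation}
\hat H=i\left[\mathcal{E}_{\rm p}\hat a_{\rm p}^\dagger+\tfrac12\chi\hat a_{\rm p}(\hat a_x^{\dagger2}+\hat a_y^{\dagger2})\right]+\mathrm{H.c.}
\end{equation}
For $\sigma=\chi\mathcal{E}_{\rm p}/\gamma_{\rm p}>1$ it holds $N=2\gamma_{\rm p}(\sigma-1)/\chi^2$ signal photons. The $X$ and $Y$ quadratures of $(\hat a_x,\hat a_{\rm p})$ have stability matrices with diagonals $(0,-\gamma_{\rm p})$ and $(-2,-\gamma_{\rm p})$ and off--diagonal entries $\pm\chi\sqrt N$, so both are stable. At zero frequency the second gives $\sigma Y_x^{\rm out}=(1-\sigma)Y_x^{\rm in}+\sqrt{2(\sigma-1)}\,Y_{\rm p}^{\rm in}$. Thus $\VB=1-\sigma^{-2}$, while $\mu=0$. The limit $N\to\infty$ is taken at fixed $\sigma$ and $\gamma_{\rm p}$.

Next we take the $\chi^{(3)}$ cavity of \cite{OL10}, with detuning $\delta$, coupling $g$, classical pumps of intensity $\rho^2$, and any susceptibility ratio $\mathcal{B}=\chi_{xyyx}/\chi_{xxxx}<1$. In terms of $\hat n=\hat a_x^\dagger\hat a_x+\hat a_y^\dagger\hat a_y$ and $\hat L=i(\hat a_y^\dagger\hat a_x-\hat a_x^\dagger\hat a_y)$, its Hamiltonian is
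\begin{equation}
\hat H=\Delta\hat n+\tfrac12P(\hat a_x^2+\hat a_y^2+\mathrm{H.c.})+\tfrac34g:\!\hat n^2-\mathcal{B}\hat L^2\!:\,,\label{kerr}
\end{equation}
with $\Delta=\delta+\frac32g\rho^2(3-\mathcal{B})$ and $P=\frac32g\rho^2(1+\mathcal{B})$. Let $\kappa=3gN/2$ and $r=\Delta+\kappa$. Linearly polarized steady emission requires $r^2=P^2-1$. Absorbing its phase into the modes and linearizing, we obtain (\ref{dark}) with $\mu=r-\kappa\mathcal{B}$, and for the bright fluctuations
\begin{equation}
d\hat X_{\rm B}=2r\hat Y_{\rm B}dt+\sqrt2\,d\hat X_{\rm B}^{\rm in},\qquad
d\hat Y_{\rm B}=-2(\kappa\hat X_{\rm B}+\hat Y_{\rm B})dt+\sqrt2\,d\hat Y_{\rm B}^{\rm in}.\label{bright}
\end{equation}
The solution is stable when $\kappa r>0$, and then $\VB=1+r^{-2}$. Here $N\to\infty$ at fixed $\Delta$, $P$, and $\mathcal{B}$. Saturation is checked for both cavities in Appendix A.

Consider now a predetermined LO with an arbitrary complex envelope $u=v+if$, supported in $[0,T]$ and normalized to $\int|u|^2dt=1$. It measures
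\begin{equation}
\hat Q_u=\int_0^T\left(v\,d\hat X_y^{\rm out}+f\,d\hat Y_y^{\rm out}\right),\label{Q}
\end{equation}
whose variance $V$ equals 1 for the vacuum. Throughout, $N$ is large and $1\le T\le N^\beta$ for some fixed $\beta<1$; note that $\theta$ becomes completely random after a time of order $N$. The letters $C$ and $c$ denote positive constants independent of $N$ and $T$. Define
\begin{equation}
\Gamma(t)=\int_t^Tv\,dt',\qquad \xi=2\Gamma-v,\qquad F(t)=2\int_t^Te^{-2(t'-t)}(f-\mu v)\,dt',
\end{equation}
so that $f-\mu v=F-\dot F/2$. In Appendix B we prove that, uniformly in $u$,
\begin{gather}
\left|\sqrt V-\sqrt E\right|\le C\e\left(1+\sqrt{TE}\right),\label{VE}\\
E=2\Gamma(0)^2+2\left[\mu\Gamma(0)+\tfrac12F(0)\right]^2+\int_0^T\left[\xi^2+\left(\mu\xi+\tfrac12\dot F\right)^2+\VB Dt\,F^2\right]dt.\label{E}
\end{gather}
The last term is the phase noise of the bright mode, which leaks into the dark beam with weight $\langle\theta^2\rangle\simeq Dt$ \cite{NoteFlat}. From this we obtain our first result:

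(i) \textit{For $T=N^\beta$ with $1/3<\beta<1$,}
\begin{equation}
\inf_uV=\left[a_1+o(1)\right]\left[\frac{(1+\mu^2)\VB^2}{16}\right]^{1/3}N^{-2/3},\label{airy}
\end{equation}
\textit{where $-a_1=-2.338\ldots$ is the first zero of the Airy function.}

By (\ref{VE}) it suffices to minimize $E$. Since $\int\xi^2=\int(4\Gamma^2+v^2)-2\Gamma(0)^2$, we have
\begin{equation}
\Gamma(0)^2+F(0)^2+\int_0^T\left(\Gamma^2+\dot F^2+|u-iF|^2\right)dt\le CE.\label{coer}
\end{equation}
Moreover $\xi^2+(\mu\xi+\dot F/2)^2\ge\dot F^2/[4(1+\mu^2)]$. Writing $F(t)=t_0^{-1/2}G(t/t_0)$ with $t_0=[4(1+\mu^2)\VB D]^{-1/3}$, we get
\begin{equation}
E\ge\VB Dt_0\int_0^\infty\left(G'^2+xG^2\right)dx.\label{ray}
\end{equation}
If $E=O(N^{-2/3})$, then (\ref{coer}) gives $G(0)\to0$ and $\int G^2\to1$. Subtracting $G(0)e^{-x}$ from $G$, we see that the integral is at least $a_1-o(1)$, because $a_1$ is the lowest Dirichlet eigenvalue of $-d^2/dx^2+x$ on the half line. This is the lower bound in (\ref{airy}). Conversely, let $G$ be smooth, compactly supported in $(0,\infty)$, and close to the normalized eigenfunction $\mathrm{Ai}(x-a_1)$. Choose $v=\mu\ddot F/[4(1+\mu^2)]$ and $f=F-\dot F/2+\mu v$. Then $\xi=-\mu\dot F/[2(1+\mu^2)]-v$, and (\ref{ray}) becomes an equality as $N\to\infty$, which proves (i).

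In order to go below (\ref{airy}) we remove the leaking phase noise and leave $\theta$ free. Both beams cross the same phase modulator, $d\hat A_j'=e^{-i\varphi}d\hat A_j^{\rm out}$. The bright one is then homodyned, and its integrated photocurrent drives the modulator:
\begin{equation}
d\varphi=\frac{\lambda\e}{2\sqrt2}\,d\hat Y_x',\qquad\varphi(0)=0,\label{loop}
\end{equation}
with any fixed gain $\lambda>0$. This is the loop of adaptive phase measurements \cite{Wiseman}, used here for feedforward onto a second beam, as was done with twin--beam intensities in \cite{Mertz90}. Nothing is fed back into the cavity. From now on $f(t)=T^{-1/2}f_1(t/T)$, where $f_1$ is any fixed smooth real function with compact support in $(0,1)$ and $\int f_1^2=1$. In Appendix C we prove:

(ii) \textit{For $T\le N^{1/2}$, the quadrature $\int f\,d\hat Y_y'$ has $V\le C/T^2$. In particular $V\le C/N$ for $T=N^{1/2}$.}

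This squeezing is unconditional, and belongs to a mode whose polarization, phase, and envelope are all fixed in advance. The loop does not remove the beating between bright and dark sidebands. In the $\chi^{(3)}$ cavity, however, the bright mode has a single output, and its record allows that beating to be cancelled too. With $\Omega=\omega^2-4\kappa r$, let
\begin{equation}
M_1=\frac{\omega^2(\Omega^2+4\omega^2)}{(\omega^2+4)(\Omega^2+16\kappa^2)},\qquad
M_2=\frac{4(r-\kappa)\Omega-16\kappa}{\Omega^2+16\kappa^2}-\frac{4\mu M_1}{\omega^2},\label{M}
\end{equation}
and define two kernels through their transforms $\tilde k(\omega)=\int k(t)e^{-i\omega t}dt$:
\begin{equation}
\tilde k_X=(1+i\omega/\lambda)M_1-i\omega/\lambda,\qquad\tilde k_Y=(1+i\omega/\lambda)M_2.\label{k}
\end{equation}
They are real and decay exponentially in both time directions, and $k_X$ contains a delta function. The dark beam is delayed until the record $\varphi$ is available, in the spirit of post--loop smoothing \cite{Tsang09}. It is then homodyned with the envelope
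\begin{equation}
u(t)=\left(i+\frac{c_0}{N}\right)f(t)+\int_0^T(k_X+ik_Y)(t-t')\,f(\max\{t,t'\})\sin\varphi(t')\,dt',\qquad0\le t\le T,\label{u}
\end{equation}
where $c_0/N$ is a constant phase offset specified in Appendix D. Now $\hat Q_u$ is given by (\ref{Q}) with $v$, $f$ replaced by $\mathrm{Re}\,u$, $\mathrm{Im}\,u$ and with the primed fields. The noise relative to the shot noise of the same LO is $V=\langle\hat Q_u^2\rangle/\langle\int|u|^2dt\rangle$. In Appendix D we prove:

(iii) \textit{For the cavity (\ref{kerr}) and $T\le N^{2/3}$, the LO (\ref{u}) gives $V\le C/T^2$. In particular $V\le CN^{-4/3}$ for $T=N^{2/3}$.}

We add three remarks. First, the law $T^{-2}$ in (ii) and (iii) cannot be improved for these durations. By (\ref{loc}) below, the dark beam carries $\bar n\le CT^2$ photons during $[0,T]$, and the uncertainty relation gives $V\ge1/(4\bar n+2)$ for any of its modes. In case (iii) one applies this conditionally on the record, using that with probability at least $1/2-o(1)$ the conditional photon number is at most $2\bar n$ and $\int|u|^2\ge1/2$. Hence $V\ge c/T^2$ in both cases. We do not claim that $4/3$ is the best exponent over all schemes and durations.

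Second, the squeezing in (iii) is conditional, since the squeezed temporal mode is known only from the record.

Third, the results are asymptotic in $N$ and refer to ideal devices. We have assumed lossless optics, perfect detectors, and no loop delay, and in the $\chi^{(3)}$ cavity we have kept the undepleted pumps of \cite{OL10}. Losing a fraction $l$ of the dark beam turns $V$ into $(1-l)V+l$, so the limits studied here matter most in strongly nonlinear cavities, where $N$ is moderate.

To conclude, we have proved that the noncritical squeezing due to SPSB survives beyond the linear approximation, in a beam of fixed polarization and at every stable operating point. Polarization diffusion limits a predetermined LO to the value (\ref{airy}). A measurement of the bright beam alone overcomes this limit, with no need to track the polarization.

\appendix

\section{Exact equations and size of the fluctuations}

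Let $w$ collect the real and imaginary parts of the $z_j$, and write the classical equations as $\dot w=b(w)$. To a function $\Phi(w)$ we associate the antinormally ordered operator $\hat\Phi=\int\Phi(\e\alpha)|\alpha\rangle\langle\alpha|\prod_jd^2\alpha_j/\pi$. Then $\langle\hat\Phi\rangle=\E\Phi$ is an average over the Husimi function, which is a probability density. Let $\|\hat O\|=\langle\hat O^\dagger\hat O\rangle^{1/2}$. We shall use
\begin{equation}
\|\hat\Phi\|^2\le\E|\Phi|^2,\qquad\Big\|\sum_j\int\hat\Phi_j\,d\hat A_j^\dagger\Big\|^2=\sum_j\int\|\hat\Phi_j\|^2dt.\label{iso}
\end{equation}
The first relation holds because $\hat\Phi$ is the compression of a multiplication operator, and the second is the It\^o isometry. Integrals against $d\hat A_j$ annihilate the input vacuum.

Write $\partial_j=\partial/\partial z_j$. The rules $\e\hat a_j\hat\Phi=\op{z_j\Phi}$ and $\hat\Phi\,\e\hat a_j=\op{z_j\Phi-\e^2\bar\partial_j\Phi}$, together with their adjoints, turn the quantum Langevin equation into the exact identity
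\begin{equation}
d\hat\Phi=\op{b\cdot\nabla\Phi+\e^2\G\Phi}dt+\e\sum_j\left[\op{\D_j\Phi}d\hat A_j^\dagger+\op{\bar\D_j\Phi}d\hat A_j\right],\label{ito}
\end{equation}
where $\D_j=\sqrt{2\gamma_j}\,\bar\partial_j$ and
\[
\G\Phi=2\sum_j\gamma_j\partial_j\bar\partial_j\Phi+\frac i2\sum_{jk}\left[\partial_j\partial_k(\Phi\,\bar\partial_j\bar\partial_kh)-\bar\partial_j\bar\partial_k(\Phi\,\partial_j\partial_kh)\right].
\]
Note that $\G$ is of second order, has smooth coefficients, and annihilates constants. It need not be a positive diffusion operator.

To check saturation, take $\Lambda=(1+|z_x|^2+|z_y|^2+2|z_{\rm p}|^2)^2$ for the OPO. For the $\chi^{(3)}$ cavity take $\Lambda=\mathrm{sgn}(g)h+\mathrm{const}$, whose quartic part is positive definite for $\mathcal{B}<1$. In both cases $\Lambda\ge1+c|z|^4$, $b\cdot\nabla\Lambda\le-c\Lambda+C$, and $|\G\Lambda|\le C\Lambda$. Hence $\E\Lambda$ stays bounded for small $\e$.

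The steady solutions form a curve $w_\theta$, with $(z_x,z_y)=(\cos\theta,\sin\theta)$, whose transverse eigenvalues are stable. By the stable foliation theorem \cite{Fenichel}, a classical trajectory starting at $w$ near $w_0$ obeys $w(\tau)=w_{\Theta(w)}+O(e^{-c\tau})$. The final angle $\Theta$ is smooth, and the estimate also holds for derivatives with respect to $w$ up to any fixed order. We complete $\Theta$ with transverse coordinates $s$ that vanish on the curve. Then $b\cdot\nabla\Theta=0$, and there is a positive definite quadratic form $W(s)$ with $b\cdot\nabla W\le-cW$ near $w_0$. Functions defined only near $w_0$ are understood to be multiplied by a smooth cutoff $\eta$, equal to 1 in a smaller neighborhood. We claim that for $t\le N^\beta$ and every integer $k\ge1$,
\begin{equation}
\E\,\eta|w-w_0|^{2k}\le C_k[\e^2(1+t)]^k,\qquad\E\,\eta|s|^{2k}\le C_k\e^{2k},\qquad\mathrm{Prob}(\eta\ne1)\le C_k\e^k.\label{loc}
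\end{equation}

Let $\Psi$ be a smooth nondecreasing function of $W+\Theta^2$, equal to $(W+\Theta^2)^k$ near $w_0$ and constant outside the coordinate patch. Then $b\cdot\nabla\Psi\le0$ and $|\G\Psi|\le C\Psi^{1-1/k}$. By (\ref{ito}) and Jensen's inequality, $d\E\Psi/dt\le C\e^2(\E\Psi)^{1-1/k}$, and initially $\E\Psi=O(\e^{2k})$. This gives the first bound. It also gives the third, since $k$ is arbitrary and $\beta<1$. Next, $|\G W^k|\le CW^{k-1}$, so Young's inequality gives
\[
\frac{d}{dt}\E\,\eta W^k\le-c\,\E\,\eta W^k+C\e^{2k}+C\,\mathrm{Prob}(\eta\ne1),
\]
and the second bound follows.

All the observables we need have the form
\begin{equation}
\hat O=\int_0^T\Big[\e^{-1}\hat R\,dt+\sum_j\left(\hat n_jd\hat A_j^\dagger+\mathrm{H.c.}\right)\Big],\label{O}
\end{equation}
with functions $R(t,w)$ and $n_j(t,w)$ growing at most linearly in the mode amplitudes. We treat them by the corrector method of classical stochastic averaging \cite{PSV}. Let $U(t,w)=\int_0^{T-t}R(t+\tau,w(\tau))\,d\tau$, so that $\partial_tU+b\cdot\nabla U=-R$ and $U(T,w)=0$. Applying (\ref{ito}) to $U$ we find that, acting on the state,
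\begin{equation}
\hat O=\e^{-1}\hat U(0)+\sum_j\int_0^T\hat K_jd\hat A_j^\dagger+\e\int_0^T\op{\G U}dt,\qquad K_j=n_j+\D_jU.\label{master}
\end{equation}
We have omitted terms supported where $\eta\neq1$. By (\ref{iso}), (\ref{loc}), saturation, and the Cauchy--Schwarz inequality, their norm is smaller than any power of $\e$.

\section{Predetermined local oscillator}

For $\hat Q_u$ we have $R=\sqrt2(\bar uz_y+u\bar z_y)$ and $n_j=-u\delta_{jy}$. As $z_y(\tau)$ tends exponentially to the real number $\sin\Theta$, the functions $U$, $K_j$, and their $w$ derivatives are bounded by $Cm(t)$, where
\[
m(t)=|u(t)|+|\Gamma(t)|+\int_0^\infty e^{-c\tau}|u(t+\tau)|\,d\tau.
\]
(The first term is not needed for $U$.) From (\ref{E}), (\ref{coer}), and $\e^2T\le1$,
\begin{equation}
\int m^2dt\le C(1+E),\qquad\e^2\int(1+t)m^2dt\le C(\e^2+E).\label{m}
\end{equation}
We call a term \textit{small} if its norm is bounded by the right--hand side of (\ref{VE}), and examine the three terms of (\ref{master}).

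With $z_y=p+iq$, Eq.~(\ref{dark}) shows that the linear part of $U$ at $w_0$ is $\sqrt2[2\Gamma(p+\mu q)+Fq]$. The first term of (\ref{master}) is therefore
\begin{equation}
\hat I=\sqrt2\left[\Gamma(0)(\hat X_y+\mu\hat Y_y)+\tfrac12F(0)\hat Y_y\right]_{t=0},
\end{equation}
plus a quadratic remainder of norm at most $C\e(1+|\Gamma(0)|)$, which is small.

The function $\G U$ is odd under the reflection $z_y\to-z_y$, so $|\G U|\le Cm|w-w_0|$. The last term of (\ref{master}) thus has norm at most $C\e^2\int m\sqrt{1+t}\,dt$. This is small by (\ref{m}) and the Cauchy--Schwarz inequality.

It remains to find $K_j$. At a point of the curve it involves only the flow linearized about that point. There $\hat a_y=\cos\theta\,\hat a_{\rm D}+\sin\theta\,\hat a_{\rm B}$, and the two sectors decouple. The coefficient of the dark input is then $k_{\rm D}\cos\theta$, with
\[
k_{\rm D}=-u+2\Gamma+i(2\mu\Gamma+F)=\xi+i(\mu\xi+\dot F/2).
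\]
The coefficients of the bright and pump inputs are $k_{{\rm B},j}\sin\theta$, where $k_{{\rm B},j}$ is the corresponding kernel for a bright quadrature with envelope $u$. Rotating back to the fixed axes and allowing $s\ne0$,
\begin{align*}
K_y&=k_{\rm D}+O(m\Theta^2+m|s|),\\
K_j&=\Theta\,k_{{\rm B},j}+O(|\Theta k_{\rm D}|+m\Theta^2+m|s|),\qquad j\ne y.
\end{align*}
All the remainders give small terms by (\ref{iso}), (\ref{loc}), and (\ref{m}).

The $k_{{\rm B},j}$ are obtained from $v$ and $f$ by filters with exponentially decaying kernels. For constant $u=i$ they would equal constants $k_j^0$ with $\sum_j|k_j^0|^2=\VB$. Hence $\int|k_{{\rm B},j}-k_j^0F|^2\le C\int(|u-iF|^2+\dot F^2)\le CE$. Since $\|\hat\Theta\|\le C\e\sqrt T$, we have up to small terms
\begin{equation}
\hat Q_u=\hat I+\int k_{\rm D}\,d\hat A_y^\dagger+\sum_{j\ne y}k_j^0\int F\,\hat\Theta\,d\hat A_j^\dagger.\label{three}
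\end{equation}
Finally we apply (\ref{ito}) to $\Theta$, whose linear part is $p+\mu q$. As $\D_j\Theta=\delta_{jy}(1+i\mu)/\sqrt2+O(|w-w_0|)$, we get $\|\hat\Theta(t)\|=\sqrt{Dt}+O(\e+\e^2t)$, and this error is again small when inserted in (\ref{three}). The terms of (\ref{three}) have zero mean and are mutually orthogonal. With $\|\hat\Theta\|^2$ replaced by $Dt$, their squared norms add up to $E$. This proves (\ref{VE}).

\section{Phase--locked loop}

The phase $\varphi(t)$ is a function of the past record and commutes with the cavity operators at time $t$. We can therefore add it to $w$ as a classical variable. The It\^o product rule applied to (\ref{loop}) leaves (\ref{ito}) unchanged in form. The classical equations gain $\dot\varphi=\lambda\,\mathrm{Im}(e^{-i\varphi}z_x)$, and
\[
\D_x\to\D_x-\frac{i\lambda e^{i\varphi}}{2\sqrt2}\partial_\varphi,\qquad
\G\to\G+\frac{i\lambda}{2}\left(e^{-i\varphi}\bar\partial_x-e^{i\varphi}\partial_x\right)\partial_\varphi+\frac{\lambda^2}{16}\partial_\varphi^2.
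\]
The curve has $\varphi=0$ and the new eigenvalue at $w_0$ is $-\lambda$, so Appendix A still applies.

Suppose that $R=f(t)R^0(w)$ and $n_j=f(t)n_j^0(w)$, with $R^0=0$ on the curve. Then $U^0=\int_0^\infty R^0(w(\tau))d\tau$ converges. The difference $U-fU^0$ vanishes on the curve and is $O(T^{-3/2})$ together with its derivatives. As $f(0)=0$, Eq.~(\ref{master}) becomes
\begin{equation}
\hat O=\sum_j\int f\hat K_j^0d\hat A_j^\dagger+\e\int f\op{\G U^0}dt+O(1/T),\qquad K_j^0=n_j^0+\D_jU^0.\label{slow}
\end{equation}
For $\int f\,d\hat Y_y'$ we have $R^0=2\sqrt2\,\mathrm{Im}(e^{-i\varphi}z_y)$ and $n_j^0=-ie^{i\varphi}\delta_{jy}$.

The essential point is that $K^0$ vanishes on the curve. By geometry, $d\hat Y'_{\rm D}=\cos\theta\,d\hat Y_y'-\sin\theta\,d\hat Y_x'$. On linearizing about $w_\theta$, Eq.~(\ref{dark}) gives $d\hat Y'_{\rm D}=d\hat Y_{\rm D}^{\rm out}=-d\hat Y_{\rm D}/\sqrt2$. Together with (\ref{loop}) this yields
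\begin{equation}
d\hat Y_y'=d\left[-\frac{\hat Y_{\rm D}}{\sqrt2\cos\theta}+\frac{2\sqrt2\tan\theta}{\lambda\e}\,\varphi\right].
\end{equation}
The linearized signal is thus $\e^{-1}d\hat S$, where $S$ is a linear function that decays along the linearized flow. Consequently $n_j^0=\D_jS$ and $\nabla U^0=-\nabla S$ at $w_\theta$, so $K_j^0(w_\theta)=0$.

It follows that $|K^0_j|\le C|s|$, and the first term of (\ref{slow}) is $O(\e)$. The function $\G U^0$ is odd, so the second term is $O(\e^2T)$. Therefore
\[
\sqrt V\le C\left(T^{-1}+\e+\e^2T\right),
\]
which proves (ii).

\section{Local oscillator shaped by the record}

For $Z=X,Y$, let $k_Z^+$ be the part of $k_Z$ at nonnegative times, delta function included, and let $k_Z^-$ be the rest. Splitting the double integral in $\hat Q_u$ at $t=t'$ gives
\begin{equation}
\hat Q_u=\int f\,d\hat Y_y'+\sum_{Z}\int f\left[(k_Z^+*\sin\varphi)\,d\hat Z_y'+\sin\varphi\,\hat J_Z\,dt\right]+c_0\e^2\int f\,d\hat X_y',\label{split}
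\end{equation}
where $\hat J_Z(t)=\int_0^tk_Z^-(t'-t)\,d\hat Z_y'(t')$. Every integrand now depends only on the past.

We first bring (\ref{split}) to the form (\ref{O}). The filters are rational, so $k_Z^+*\sin\varphi$ is the output of a stable linear circuit driven by $\sin\varphi$. We add its variables, which are bounded, to $w$. To represent $\hat J_Z$, let the dark beam reflect off a chain of fictitious empty cavities \cite{Cascade} with complex damping rates $\nu_k$. Their amplitudes respond to $d\hat A_y'$ through
\[
\frac{\sqrt{2\,\mathrm{Re}\,\nu_k}}{\nu_k+i\omega}\prod_{l<k}\frac{\bar\nu_l-i\omega}{\nu_l+i\omega},
\]
and these functions span all strictly proper rational functions with the same poles. For suitable $\nu_k$, $\hat J_Z$ is then a linear combination of the amplitudes and their adjoints. Their initial values contribute only $O(e^{-cT})$ to $\hat Q_u$, since $f=0$ for $t<cT$. We add the amplitudes, scaled by $\e$, to $w$.

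The cascade coupling is bilinear in the mode operators, so (\ref{ito}) keeps its form. The new eigenvalues are stable, and the new amplitudes are odd under the reflection. Saturation persists, as is seen by adding to $\Lambda$ a small multiple of the square of a quadratic Lyapunov function of the chain. Hence (\ref{slow}) applies to the first two terms of (\ref{split}), to which $R^0$, $n^0$, $U^0$, and $K^0$ now refer.

Again $K^0$ vanishes on the curve. Indeed, linearized about $w_\theta$, the new terms equal the mean rate of $\hat X_y'$ times $k_X^+*\varphi+\varphi\int k_X^-$. This filter has zero static gain because $\tilde k_X(0)=0$. Its output is therefore the time derivative of a linear combination of the circuit variables, and the argument of Appendix C applies.

Next we show that the choice (\ref{k}) cancels the following order, namely that
\begin{equation}
\mathcal{C}_{jl}(\tau)\equiv\D_l\left[K_j^0(w(\tau))\right]_{w=w_0}=0\qquad\text{for all }\tau>0.\label{two}
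\end{equation}
The Stokes parameter $\ell=2\,\mathrm{Im}(\bar z_xz_y)$ is conserved by $h$, which is the origin of twin--beam correlations \cite{Reynaud87}, and so $\dot\ell=-2\ell$. The replacement $R^0\to R^0-\sqrt2\ell$, $n_j^0\to n_j^0+\bar\partial_j\ell$ thus changes $U^0$ by $-\ell/\sqrt2$ and leaves $K^0$ unchanged. After it, $R^0$ starts at second order in $w-w_0$ and $n^0$ at first order. With $z_x=1+p'+iq'$, the leading contributions of the term $d\hat Y_y'$ are
\[
R^0=2\sqrt2\left[(q'-\varphi)p-p'q\right],\qquad n_x^0=q-ip,\qquad n_y^0=\varphi-q'+ip'.
\]
To this order the whole signal is a sum of products of a linearized bright signal and a linearized dark one,
\begin{equation}
\left[k_X*\varphi+\dot\varphi/\lambda\right]\dot X_{\rm D}^{\rm out}+\left[k_Y*\varphi-\frac{\e}{2\sqrt2}\dot X_{\rm B}^{\rm out}\right]\dot Y_{\rm D}^{\rm out},\label{prod}
\end{equation}
with the $k^-$ parts moved onto the dark factor as in (\ref{split}). Here $R^0$ collects the products of two regular parts, and $n^0$ the products of a regular part and a coefficient of $d\hat A^\dagger$.

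Let $\mathcal{J}$ be the stability matrix at $w_0$ and $d_j=\D_jw|_{w_0}$. Differentiating the definition of $K^0$ gives
\[
\mathcal{C}_{jl}(\tau)=\nabla n_j^0\cdot e^{\mathcal{J}\tau}d_l+\int_0^\infty\nabla^2R^0\left(e^{\mathcal{J}t}d_j,\,e^{\mathcal{J}(t+\tau)}d_l\right)dt,
\]
with the gradient and the Hessian taken at $w_0$. By (\ref{prod}), $\mathcal{C}_{xx}=\mathcal{C}_{yy}=0$. Up to a common factor, $\mathcal{C}_{yx}(\tau)$ and $\mathcal{C}_{xy}(\tau)$ are the values at $\tau$ and $-\tau$ of $\mathcal{C}(\tau)=\sum\int o_{\rm B}(t+\tau)o_{\rm D}(t)\,dt$. The sum runs over the products, and $o_{\rm B}$, $o_{\rm D}$ are the impulse responses of their factors to $d\hat A_x^\dagger$, $d\hat A_y^\dagger$.

We obtain these responses from (\ref{dark}) and (\ref{bright}) by setting $X^{\rm in}\to1$ and $Y^{\rm in}\to i$. The ratios of the $X^{\rm out}$ to the $Y^{\rm out}$ transfer functions are
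\[
\zeta_{\rm B}=\frac{\Omega+4+4ir}{i\Omega-4\kappa},\qquad\zeta_{\rm D}=\frac{\omega^2+4+4i\mu}{i\omega^2}.
\]
Both are even in $\omega$, and comparing real and imaginary parts with (\ref{M}) shows that $\zeta_{\rm B}=M_1\zeta_{\rm D}+M_2$. The linearized loop gives $\e\dot Y_{\rm B}^{\rm out}/2\sqrt2=\varphi+\dot\varphi/\lambda$. For $\omega\ne0$ the Fourier transform of $\mathcal{C}$ therefore contains the factor
\[
\left(\tilde k_X+i\omega/\lambda\right)\zeta_{\rm D}+\tilde k_Y-(1+i\omega/\lambda)\zeta_{\rm B}=(1+i\omega/\lambda)\left(M_1\zeta_{\rm D}+M_2-\zeta_{\rm B}\right)=0.
\]
Thus $\mathcal{C}$ is a polynomial. It tends to zero as $\tau\to+\infty$, since $o_{\rm B}$ decays and the regular part of $o_{\rm D}$ is bounded. Hence it vanishes, and (\ref{two}) holds.

We can now bound the first term of (\ref{slow}). As $K^0$ vanishes on the curve, $K_j^0(w(\tau))$ and its derivatives are $O(e^{-c\tau})$. By (\ref{two}), $|\D_lK_j^0(w(\tau))|\le Ce^{-c\tau}|w-w_0|$. Apply (\ref{ito}) to $\Phi(t',w)=K_j^0(w(t-t'))$ for $0\le t'\le t$, noting that $\partial_{t'}\Phi+b\cdot\nabla\Phi=0$. Using (\ref{iso}) and (\ref{loc}),
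\[
\|\hat K_j^0(t)\|\le C\left(\e e^{-ct}+\e^2\sqrt{1+t}\right).
\]
The first term of (\ref{slow}) is therefore $O(e^{-cT}+\e^2\sqrt T)$.

For the second term, oddness gives $(\G U^0)(w_\theta)=c_1\theta+O(\theta^3)$, with $c_1$ independent of $N$ and $T$. We choose $c_0=-c_1/2\sqrt2$. Up to an input noise of norm $O(\e^2)$, the last term of (\ref{split}) combines with this one into $\e\int f\hat\Sigma\,dt$, where
\[
\Sigma=\G U^0+2\sqrt2\,c_0\,\mathrm{Re}(e^{-i\varphi}z_y),\qquad\Sigma(w_\Theta)=O(\Theta^3).
\]
By (\ref{loc}), the part $\Sigma(w_\Theta)$ contributes $O(\e^4T^2)$. The remainder $\Sigma_\perp=\Sigma(w)-\Sigma(w_\Theta)$ vanishes on the curve. Applying (\ref{slow}) with $R^0=\Sigma_\perp$ and $n^0=0$ shows that $\|\e^{-1}\int f\hat\Sigma_\perp dt\|\le C$, so it contributes $O(\e^2)$. Altogether
\begin{equation}
\|\hat Q_u\|\le C\left(T^{-1}+\e^2T^{1/2}+\e^4T^2\right),
\end{equation}
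and each term in the parentheses is at most $1/T$ when $T\le N^{2/3}$. Finally, $\E\sin^2\varphi\le C\e^2$ by (\ref{loc}), so $\langle\int|u-if|^2dt\rangle\le C\e^2$ and $\langle\int|u|^2dt\rangle=1+O(\e)$. This proves (iii).

\begin{thebibliography}{99}
\bibitem{PRL08} C. Navarrete--Benlloch, E. Rold\'an, and G. J. de Valc\'arcel, Phys. Rev. Lett. \textbf{100}, 203601 (2008).
\bibitem{IEEE09} F. V. Garcia--Ferrer, C. Navarrete--Benlloch, G. J. de Valc\'arcel, and E. Rold\'an, IEEE J. Quantum Electron. \textbf{45}, 1404 (2009).
\bibitem{Combs} C. Navarrete--Benlloch, G. Patera, and G. J. de Valc\'arcel, arXiv:1611.06550.
\bibitem{OL10} F. V. Garcia--Ferrer, C. Navarrete--Benlloch, G. J. de Valc\'arcel, and E. Rold\'an, ``Noncritical quadrature squeezing through spontaneous polarization symmetry breaking,'' Opt. Lett. \textbf{35}, 2194 (2010).
\bibitem{Reid89} M. D. Reid and P. D. Drummond, Phys. Rev. A \textbf{40}, 4493 (1989).
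\bibitem{PRA10} C. Navarrete--Benlloch, A. Romanelli, E. Rold\'an, and G. J. de Valc\'arcel, Phys. Rev. A \textbf{81}, 043829 (2010); arXiv:0904.0049.
\bibitem{Review} G. J. de Valc\'arcel \textit{et al.}, arXiv:1004.0029, Sec.~2.4.
\bibitem{Roberts23} D. Roberts and A. A. Clerk, Phys. Rev. Lett. \textbf{130}, 063601 (2023).
\bibitem{Chen26} S. Chen and A. A. Clerk, arXiv:2604.25864. This work also derives, semiclassically, the Kerr enhancement of the diffusion constant that appears here as the factor $1+\mu^2$.
\bibitem{Plimak94} L. I. Plimak and D. F. Walls, Phys. Rev. A \textbf{50}, 2627 (1994).
\bibitem{Chaturvedi02} S. Chaturvedi, K. Dechoum, and P. D. Drummond, Phys. Rev. A \textbf{65}, 033805 (2002). There $N$ is the pump photon number at threshold. Lower noise is predicted when the pump is much less damped than the signal.
\bibitem{QSDE} R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. \textbf{93}, 301 (1984); C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
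\bibitem{NoteFlat} For a flat window, $E$ is the sum of a term of order $1/T$ and of $\VB DT/2$, which recovers the $N^{-1/2}$ law of \cite{PRA10}. The optimal time quoted in \cite{Review} has $1+\sigma^{-2}$ where we find $\VB=1-\sigma^{-2}$; the exponent is not affected.
\bibitem{Wiseman} H. M. Wiseman, Phys. Rev. Lett. \textbf{75}, 4587 (1995); D. W. Berry and H. M. Wiseman, Phys. Rev. A \textbf{65}, 043803 (2002).
\bibitem{Mertz90} J. Mertz, A. Heidmann, C. Fabre, E. Giacobino, and S. Reynaud, Phys. Rev. Lett. \textbf{64}, 2897 (1990).
\bibitem{Tsang09} M. Tsang, J. H. Shapiro, and S. Lloyd, Phys. Rev. A \textbf{79}, 053843 (2009).
\bibitem{Fenichel} N. Fenichel, J. Differential Equations \textbf{31}, 53 (1979).
\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock, and S. R. S. Varadhan, ``Martingale approach to some limit theorems,'' in \textit{Papers from the Duke Turbulence Conference} (Duke University, 1977).
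\bibitem{Cascade} C. W. Gardiner, Phys. Rev. Lett. \textbf{70}, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. \textbf{70}, 2273 (1993).
\bibitem{Reynaud87} S. Reynaud, C. Fabre, and E. Giacobino, J. Opt. Soc. Am. B \textbf{4}, 1520 (1987).
\end{thebibliography}
\end{document}
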